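\documentclass[journal,onecolumn]{IEEEtran}

\usepackage{cite,amsmath}
\usepackage{amssymb,amsfonts,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\F}{\mathbb F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title{Nearly Optimum Linear Codes with Support Constraints over the Smallest Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Prescribed zeros in the generator matrix of an $[n,k]$ code limit its minimum distance to $n-\ell+1$, where $\ell$ depends only on the zero pattern. The GM-MDS theorem attains this value over fields of size $q\geq n+\ell-1$. We show that subcodes of Reed-Solomon codes come within $O(\sqrt{k\log k})$ of it for every pattern and every $q\geq n-1$, on any given set of evaluation points. We also treat fields of fixed size, including the binary field. There, every pattern admits codes that asymptotically meet the Gilbert-Varshamov and Tsfasman-Vl\u{a}du\c{t}-Zink bounds for unconstrained codes of dimension $\ell$.
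\end{abstract}

\section{Introduction}
When each symbol of a codeword may depend on only some of the message symbols, the generator matrix must have zeros in prescribed places. This happens in multiple access networks \cite{halbawi} and in weakly secure data exchange \cite{yan}. The zeros force the minimum distance to be at most $n-\ell+1$, for a parameter $\ell\geq k$ defined in (\ref{eq_ell}) below. Yildiz and Hassibi \cite{yildiz} and, independently, Lovett \cite{lovett} proved that a subcode of a Reed-Solomon code reaches this bound whenever $q\geq n+\ell-1$, which confirmed the GM-MDS conjecture of Dau \textit{et al.} \cite{dau}.

It is natural to ask what can be done over smaller fields. Reed-Solomon codes of length $n$ exist as soon as $q\geq n-1$, and good unconstrained codes exist over every field. The field size in \cite{yildiz,lovett} comes from keeping spare field elements with which to avoid the roots of a determinant, and here there may be none to spare.

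For special patterns, the spare elements are known to be unnecessary. Greaves and Syatriadi \cite{greaves} reach $q\geq n$ or $q\geq n+1$ under stronger conditions on the zeros, and Chen and Zhang \cite{chen} treat sparse and balanced generator matrices. Brakensiek \textit{et al.} \cite{bdg} extend the GM-MDS theorem to general polynomial codes over large fields. Work on list decoding \cite{guo,agl,bdgz,yuan} gives approximate forms of related conditions over fields of quadratic, linear or constant size, for a bounded number of sets. To our knowledge, the only published guarantee for an arbitrary pattern at $q=n-1$ is the elementary one, which gives up $k-1$ in distance.

In this paper we reduce this loss to $O(\sqrt{k\log k})$, at all rates and for all $q\geq n-1$. The evaluation points may be prescribed, and a random ordering of them works. If there are only $m$ distinct zero sets, the loss is $O(m\log m)$, regardless of $n$ and $k$. With a loss of $O(n^{2/3}\log^{1/3}n)$, the Reed-Solomon code can be replaced by any MDS code, and more generally by any code in which random sets of slightly more than $\ell$ coordinates are independent with high probability. This yields the Gilbert-Varshamov and Tsfasman-Vl\u{a}du\c{t}-Zink bounds under support constraints. We do not settle whether the loss can be made zero for all $q\geq n-1$.

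Several ingredients come from earlier work. The partition formula (\ref{eq_phi}) is the generic dimension formula of Brakensiek \textit{et al.} \cite{bgm}, and the property that we call filling is a single instance of the lower relaxation of higher order MDS codes in \cite{bdgz}. Yuan and Zhu \cite{yuan} study the polynomial module that appears in our main theorem. They locate a gap in its degrees and count the rank lost at the evaluation points, and our inequality (\ref{eq_loss}) is a form of their Lemma 3.7. Proposition \ref{prop_hybrid} adapts the one-coordinate-at-a-time comparison used for less noisy channels \cite{polyanskiy}. What we add is a switching argument that needs no spare points, and a reduction from $k$ rows to families of few sets.

Section II describes subcodes with prescribed zeros. Section III states the coding results. Section IV reduces them to a question on small families of sets. Section V answers that question through a more general theorem on vector polynomials and deduces the coding results. The three longer proofs are given in the Appendices.

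\subsection{Notation}
We use bold letters for matrices and vectors, and write $[n]=\{1,\dots,n\}$. For indexed sets $Z_c$ and a nonempty set $P$ of indices, $Z_P=\bigcap_{c\in P}Z_c$. The parts of a partition are nonempty, and $|\cP|$ is the number of parts of $\cP$.

For $V=\F^N$, we write $V[x]=\F[x]^N$ and $V(x)=\F(x)^N$. The degree of a vector in $V[x]$ is the largest degree of its entries. An $[n,k,d]_q$ code is a linear code over $\F_q$ of length $n$, dimension $k$ and minimum distance $d$. We assume $n\geq2$.

\section{Subcodes with Prescribed Zeros}
Let $\cC$ be a linear code of length $n$ over a field $\F$. For $Z\subset[n]$, let $\cC(Z)$ be the subcode of words that vanish on $Z$. Then $\dim\cC(Z)\geq\dim\cC-|Z|$. We call $Z$ \emph{independent} if equality holds, that is, if the columns of a generator matrix indexed by $Z$ are linearly independent. In that case the codewords take arbitrary values on $Z$, so for $Y\subset Z$,
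\begin{equation}\label{eq_indep}
\cC(Z-Y)=\cC(Z)+\sum_{j\in Y}\cC(Z-\{j\}).
\end{equation}
For a permutation $\sigma$ of $[n]$, let $\cC^\sigma=\{(c_{\sigma(1)},\dots,c_{\sigma(n)}):\mathbf c\in\cC\}$.

An $[n,K]_q$ Reed-Solomon code consists of the values of the polynomials of degree less than $K$ at distinct points $\alpha_1,\dots,\alpha_n\in\F_q\cup\{\infty\}$, where the value at $\infty$ is the coefficient of $x^{K-1}$. It has distance $n-K+1$, and it exists exactly when $q\geq n-1$. Permuting the code amounts to reordering the points.

Given $S_1,\dots,S_k\subset[n]$, we say that $\cC$ \emph{attains the constraints} if there are linearly independent words $\mathbf g_i\in\cC(S_i)$, $i\in[k]$. These are the rows of a generator matrix with the required zeros. The subcode they span has distance at least that of $\cC$ and can use its decoder. By Rado's theorem \cite{rado}, $\cC$ attains the constraints if and only if
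\begin{equation}\label{eq_rado}
\dim\sum_{i\in\Omega}\cC(S_i)\geq|\Omega|\qquad\text{for all nonempty }\Omega\subset[k].
\end{equation}

\section{Support Constraints over Small Fields}
From now on, fix $S_1,\dots,S_k\subset[n]$ and let
\begin{equation}\label{eq_ell}
\ell=\max_{\emptyset\neq\Omega\subset[k]}\bigl(|S_\Omega|+|\Omega|\bigr).
\end{equation}
Every $[n,k,d]$ code with these zeros has $d\leq n-\ell+1$ \cite{yildiz}. The GM-MDS theorem \cite{yildiz,lovett}, applied after appending $K-k$ empty sets, says that for $\ell\leq K\leq n$ and $q\geq n+K-1$ some $[n,K]_q$ Reed-Solomon code attains the constraints. Our first result covers every field over which the code exists.

\begin{theorem}\label{thm_rs}
Let $m$ be the number of distinct sets among $S_1,\dots,S_k$, and let
\begin{equation}\label{eq_delta}
\Delta=\min\Bigl\{\Bigl\lceil9\sqrt{k\lceil\log_2k\rceil}\,\Bigr\rceil,\ 6m\lceil\log_2(2m)\rceil\Bigr\}.
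\end{equation}
Suppose that $\ell+\Delta\leq n\leq q+1$, and let $\cC$ be any $[n,\ell+\Delta]_q$ Reed-Solomon code. Then $\cC^\sigma$ attains the constraints for at least half of all permutations $\sigma$. In particular, there is an $[n,k,d]_q$ subcode of a Reed-Solomon code with the prescribed zeros and $d\geq n-\ell+1-\Delta$.
\hfill$\diamond$
\end{theorem}

\subsection{Arbitrary codes and fields}
With a larger loss, no algebraic structure is needed.

\begin{theorem}\label{thm_any}
Let $t=\ell+\lceil6(n^2\ln n)^{1/3}\rceil\leq n$. Let $\cC$ be a linear code of length $n$, over any field, in which a uniformly random set of $t$ coordinates is dependent with probability at most $\exp(-3(n\ln^2n)^{1/3})$. Then $\cC^\sigma$ attains the constraints for at least half of all permutations $\sigma$.
\hfill$\diamond$
\end{theorem}

Both theorems are proved in Section \ref{sec_main}. Theorem \ref{thm_any} applies to every MDS code of dimension $t$. It also applies to the two standard sources of good codes over a fixed field.

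\begin{corollary}\label{cor_fixed}
Let $q$ be any prime power and $K=\ell+\lceil8(n^2\ln n)^{1/3}\rceil$.
\begin{enumerate}[(a)]
\item If $d\geq1$ and $\sum_{i=0}^{d-1}\binom ni(q-1)^i\leq q^{n-K-1}$, then there is an $[n,k]_q$ code with the prescribed zeros and distance at least $d$.
\item If a smooth projective absolutely irreducible curve of genus $g$ over $\F_q$ has at least $n$ rational points and $K+g\leq n$, then an algebraic geometry code on this curve has an $[n,k]_q$ subcode with the prescribed zeros and distance at least $n-K+1-g$.\hfill$\diamond$
\end{enumerate}
\end{corollary}
\begin{proof}
Let $\Theta=(n^2\ln n)^{1/3}$, let $t$ be as in Theorem \ref{thm_any}, and let $s=K-t\geq2\Theta-1$. In both parts $K\leq n$, so $n\geq6\Theta$. This forces $n>1000$ and $\Theta>100$, and it gives $3(n\ln^2n)^{1/3}=3\Theta^2/n\leq\Theta/2$. Since $6\cdot2^{-s/2}\leq e^{-\Theta/2}$, it suffices to find a code of the stated distance in which the fraction of dependent $t$-sets is at most $6\cdot2^{-s/2}$.

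(a) Take a uniformly random $K\times n$ generator matrix. A given $t$-set is dependent with probability at most $q^{-s}$. By Markov's inequality, the fraction of dependent $t$-sets is at most $3q^{-s}$ with probability at least $2/3$. By the union bound, every nonzero message has a codeword of weight at least $d$ with probability at least $1/2$. Some matrix has both properties.

(b) Let $h$ be the class number and $A_i$ the number of effective divisors of degree $i$. The functional equation of the zeta function and Weil's theorem give \cite{nx}
\begin{equation}
A_i\leq h\,q^{-(g-1-i)/2}(\sqrt q-1)^{-2}\qquad(i\leq g-1).
\end{equation}
Fix $n$ rational points. Choose a divisor class of degree $K+g-1<n$ uniformly at random, and a representative $G$ whose support avoids the points. Evaluating $L(G)$ gives a code of distance at least $n-\deg G$. By the Riemann-Roch theorem, a set $Z$ of $t$ points is independent unless the canonical class minus $G-Z$ contains an effective divisor. That class is uniform of degree $g-1-s$, so $Z$ is dependent with probability at most $A_{g-1-s}/h\leq6\cdot2^{-s/2}$. Averaging over $Z$ gives a suitable $G$.
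\end{proof}

Part (a) gives, asymptotically, the Gilbert-Varshamov distance for rate $\ell/n$. For square $q$, part (b) and the curves of \cite{tvz} give
\begin{equation}
\frac dn\geq1-\frac\ell n-\frac1{\sqrt q-1}-o(1)
\end{equation}
along an infinite sequence of lengths, uniformly over all patterns. Hence a field of size $O(\epsilon^{-2})$ suffices to come within $\epsilon n$ of the optimum. When all $S_i$ are empty we have $\ell=k$, so no bound in terms of $n,\ell,q$ can exceed what is possible without constraints.

\subsection{The exact distance}
Our results do not give the distance $n-\ell+1$ itself, and we leave open whether some ordering works in Theorem \ref{thm_rs} with $\Delta=0$. For general MDS codes some loss is necessary. The columns of the $[6,3,4]_4$ hexacode form a hyperoval, which every line meets in zero or two points. Any three secants that cover its six points are therefore concurrent. So no permutation of this code attains the sets $\{1,2\},\{3,4\},\{5,6\}$, although $\ell=3$.

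\section{Reduction to Small Families}
Fix an integer $w\leq n$, and put $r=n-w$ and $u(Z)=w-|Z|$. A \emph{family} is a nonempty list $\cZ=(Z_c)_{c\in I}$ of subsets of $[n]$, each of size at most $w$. Define
\begin{equation}\label{eq_phi}
\phi(\cZ)=\min_{\cP}\sum_{P\in\cP}u(Z_P),
\end{equation}
where $\cP$ ranges over the partitions of $I$. We call $\cZ$ \emph{connected} if $\phi(\cZ)=u(Z_I)$. We say that $\cC$ \emph{fills} $\cZ$ if $\sum_{c\in I}\cC(Z_c)=\cC(Z_I)$. Every code fills a family that has only one set.

To express these notions linearly, let $V$ be the quotient of $\F^I$ by the constant vectors. For $j\in[n]$, let $T_j=\{c\in I:j\notin Z_c\}$, and let $W_j\subset V$ consist of the classes of vectors that are constant on $T_j$. For a subspace $U\subset V$, put
\begin{equation}\label{eq_rk}
\rk_j(U)=\dim U-\dim(U\cap W_j).
\end{equation}
For a partition $\cP$ of $I$, let $\kappa_j(\cP)$ be one less than the number of parts that meet $T_j$, or zero if $T_j=\emptyset$. A part $P$ meets $T_j$ exactly when $j\notin Z_P$. Hence
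\begin{equation}\label{eq_kappa}
\sum_{j=1}^n\kappa_j(\cP)=r(|\cP|-1)+\sum_{P\in\cP}u(Z_P)-u(Z_I).
\end{equation}

\begin{lemma}\label{lem_flag}
For every subspace $U\subset V$ there is a partition $\cP$ with $\dim U+1$ parts such that $\rk_j(U)\geq\kappa_j(\cP)$ for all $j$. Moreover,
\begin{equation}\label{eq_defect}
\max_{U\subset V}\Bigl(r\dim U-\sum_{j=1}^n\rk_j(U)\Bigr)=u(Z_I)-\phi(\cZ).
\end{equation}
\hfill$\diamond$
\end{lemma}
\begin{proof}
Let $\rho=\dim U$. Let $\lambda_c$, $c\in I$, be the coordinate functionals on the preimage of $U$ in $\F^I$. They are nonzero, because the preimage contains the constants. Choose a basis $\lambda_{c_0},\dots,\lambda_{c_\rho}$ among them. Put $c$ in part number $i$ if $i$ is the least index for which $\lambda_c$ lies in the span of $\lambda_{c_0},\dots,\lambda_{c_i}$. Functionals taken from distinct parts are linearly independent. For $T_j\neq\emptyset$, the functionals indexed by $T_j$ have rank $\rk_j(U)+1$, and the first claim follows.

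With (\ref{eq_kappa}), this bounds the left side of (\ref{eq_defect}) by the right side. For the reverse inequality, given $\cP$, take the classes of vectors that are constant on each part. This subspace has dimension $|\cP|-1$ and $\rk_j=\kappa_j(\cP)$.
\end{proof}

We regard $\cC^\perp\otimes V$ as the space of maps $\mathbf f:[n]\to V$ whose composition with every linear functional on $V$ lies in $\cC^\perp$.

\begin{lemma}\label{lem_dual}
If $\cC^\sigma$ does not fill $\cZ$, then some nonzero $\mathbf f\in\cC^\perp\otimes V$ satisfies $\mathbf f(\sigma(j))\in W_j$ for all $j$.
\hfill$\diamond$
\end{lemma}
\begin{proof}
We may take $\sigma$ to be the identity. Some linear functional on $\cC$ vanishes on every $\cC(Z_c)$ but not on $\cC(Z_I)$. For each $c$, it is the inner product with a vector $\mathbf y_c$ supported in $Z_c$. The differences of these vectors lie in $\cC^\perp$. The vectors are not all equal, since they would then be supported in $Z_I$. Let $\mathbf f(j)$ be the class of $(\mathbf y_c(j))_{c\in I}$. That vector is zero on $T_j$, so $\mathbf f(j)\in W_j$.
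\end{proof}

\begin{lemma}\label{lem_trim}
For every family $\cZ$ there is a connected family $\cZ^*$ with the same number of sets such that every code $\cC$ of dimension at least $w$ that fills $\cZ^*$ satisfies $\dim\sum_c\cC(Z_c)\geq\phi(\cZ)$.
\hfill$\diamond$
\end{lemma}
\begin{proof}
Let $e=u(Z_I)-\phi(\cZ)$, and suppose that $e>0$. Consider (\ref{eq_defect}) over any one field. Each $\rk_j$ is submodular, so the maximizers are closed under intersection. The smallest maximizer $U_0$ is nonzero. If $U_0\cap W_j=0$ for all $j\notin Z_I$, then $\sum_j\rk_j(U_0)\geq(n-|Z_I|)\dim U_0\geq r\dim U_0$, contrary to $e>0$.

So for some $j\notin Z_I$ there is a nonconstant vector $\mathbf v$ whose class lies in $U_0\cap W_j$. Choose $c$ such that $v_c$ differs from the value of $\mathbf v$ on the nonempty set $T_j$. Then $j\in Z_c$, and we delete $j$ from $Z_c$. This leaves $Z_I$ unchanged and removes the class of $\mathbf v$ from $W_j$. No rank decreases, and $\rk_j$ increases on every maximizer, so $e$ decreases.

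After at most $e$ deletions we reach a connected family $\cZ^*$. Each deletion raises $\dim\sum_c\cC(Z_c)$ by at most one. If $\cC$ fills $\cZ^*$, the original dimension was therefore at least $\dim\cC(Z_I)-e\geq\phi(\cZ)$.
\end{proof}

The next proposition replaces the $2^k-1$ conditions in (\ref{eq_rado}) by fewer conditions, each on few sets.

\begin{proposition}\label{prop_reduce}
Let $b\geq1$ be an integer and $w=\ell+\lceil k/b\rceil\leq n$. There is a collection $\mathcal F$ of at most $8k^{2b}$ connected families, each of at most $b+1$ sets, with the following property. If a code $\cC$ has dimension at least $w$, every $S_i$ is independent in $\cC$, and $\cC$ fills every family in $\mathcal F$, then $\cC$ attains the constraints.
\hfill$\diamond$
\end{proposition}
\begin{proof}
See Appendix \ref{app_reduce}.
\end{proof}

\section{Main Theorem}\label{sec_main}
It remains to show that a randomly permuted code fills a connected family with very high probability. For Reed-Solomon codes this follows from a statement about arbitrary subspaces. Its bound does not depend on $n$ or on the field.

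\begin{theorem}\label{thm_main}
Let $\alpha_1,\dots,\alpha_n\in\F$ be distinct, let $N\geq1$ and $r$ be integers, and let $W_1,\dots,W_n$ be subspaces of $V=\F^N$ whose ranks (\ref{eq_rk}) satisfy
\begin{equation}\label{eq_stable}
\sum_{j=1}^n\rk_j(U)\geq r\dim U\qquad\text{for all subspaces }U\subset V.
\end{equation}
Let $\nu,J\geq1$ and $t\leq r-2\nu J-4\nu(N-1)$ be integers. For a uniformly random permutation $\sigma$, the probability that some nonzero $\mathbf f\in V[x]$ of degree less than $t$ satisfies $\mathbf f(\alpha_{\sigma(j)})\in W_j$ for all $j$ is at most $(N2^{-\nu})^J$.
\hfill$\diamond$
\end{theorem}
\begin{proof}
See Appendix \ref{app_main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_rs}]
Let $K=\ell+\Delta$. Condition (\ref{eq_rado}) is unaffected by extending the field or scaling coordinates. After an extension and a fractional linear change of variable, we may therefore assume that all points are finite. Up to scaling of coordinates, $\cC^\perp$ then consists of the values of the polynomials of degree less than $n-K$. A connected family satisfies (\ref{eq_stable}) by Lemma \ref{lem_flag}. Hence Lemma \ref{lem_dual} and Theorem \ref{thm_main} give, for a connected family $\cZ$ of $N+1$ sets,
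\begin{equation}\label{eq_fill}
\Pr[\cC^\sigma\text{ does not fill }\cZ]\leq(N2^{-\nu})^J
\qquad\text{if }K-w\geq2\nu J+4\nu(N-1).
\end{equation}

Suppose that $\Delta$ is the first term in (\ref{eq_delta}), and let $\nu=\lceil\log_2k\rceil$. If $\Delta\geq k-1$, every $\cC^\sigma(S_i)$ has dimension at least $k$ and (\ref{eq_rado}) holds. Otherwise $\nu\geq1$ and $k>81\nu$. Take
\[
b=\bigl\lceil\sqrt{k/(12\nu)}\,\bigr\rceil\leq\sqrt k,\qquad w=\ell+\lceil k/b\rceil,\qquad J=4b+2.
\]
Then $2\nu J+4\nu(b-1)=12\nu b$, and
\[
\lceil k/b\rceil+12\nu b\leq2\sqrt{12\nu k}+13\nu\leq9\sqrt{\nu k}\leq\Delta.
\]
So (\ref{eq_fill}) applies to every family of Proposition \ref{prop_reduce}, with $N2^{-\nu}\leq k^{-1/2}$. The probability that one of them is not filled is at most $8k^{2b}k^{-2b-1}<1/2$. Every $S_i$ is independent because $\cC$ is MDS, and Proposition \ref{prop_reduce} finishes this case.

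Suppose that $\Delta$ is the second term. Take $w=\ell$, $\nu=\lceil\log_2(2m)\rceil$ and $J=m+1$. For nonempty $\Omega\subset[k]$, let $\cZ$ list the distinct sets among $S_i$, $i\in\Omega$. Fewer than $2^m$ families arise, up to order. A partition of $\cZ$ induces a partition of $\Omega$, each part $P$ of which has $\ell-|S_P|\geq|P|$. Hence $\phi(\cZ)\geq|\Omega|$. By (\ref{eq_fill}), each $\cZ^*$ fails to be filled with probability at most $2^{-m-1}$. If all are filled, Lemma \ref{lem_trim} gives (\ref{eq_rado}).
\end{proof}

For general codes, Theorem \ref{thm_main} is replaced by a comparison with random erasures.

\begin{proposition}\label{prop_hybrid}
Let $\cZ$ be a connected family of $N+1$ sets, let $\Lambda>0$, and let $t$ be an integer with $w+3\sqrt{\Lambda n}\leq t\leq n$. If a uniformly random $t$-set is dependent in $\cC$ with probability $\varepsilon$, then
\begin{equation}
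\Pr[\cC^\sigma\text{ does not fill }\cZ]\leq Nn\bigl(\varepsilon+2(N+1)^{N+1}e^{-2\Lambda}\bigr).
\end{equation}
\hfill$\diamond$
\end{proposition}
\begin{proof}
See Appendix \ref{app_hybrid}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_any}]
Let $\Theta=(n^2\ln n)^{1/3}$ and $\beta=n/\Theta=(n/\ln n)^{1/3}$. Since $t\leq n$, we have $\beta\geq6$, $n>1000$ and $k\leq n$. Take $b=\lfloor\beta\rfloor$, $w=\ell+\lceil k/b\rceil$ and $\Lambda=2b\ln n$. Then
\[
w+3\sqrt{\Lambda n}\leq\ell+\tfrac76\Theta+1+3\sqrt2\,\Theta\leq t.
\]
The hypothesis gives $\varepsilon\leq n^{-3b}<1$, so $\dim\cC\geq t\geq w$. Each $S_i$ is dependent in $\cC^\sigma$ with probability at most $\varepsilon$. By Propositions \ref{prop_reduce} and \ref{prop_hybrid}, $\cC^\sigma$ fails to attain the constraints with probability at most
\[
k\varepsilon+8k^{2b}\,bn\bigl(\varepsilon+2(b+1)^{b+1}n^{-4b}\bigr)\leq9n^{2-b}+16n^{3-b}<\tfrac12.\qedhere
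\]
\end{proof}

\appendices
\section{Proof of Proposition \ref{prop_reduce}}\label{app_reduce}
We group a few rows into blocks, so that either the blocks already span enough, or every other row can be joined to a single block.

\subsection*{Forming the blocks}
A \emph{state} is a partition $\Pi$ of a subset of $[k]$ such that
\begin{equation}\label{eq_state}
\sum_{P\in Q}u(S_P)\leq u\Bigl(\bigcap_{P\in Q}S_P\Bigr)\qquad\text{for all nonempty }Q\subset\Pi.
\end{equation}
Its \emph{value} is $\sum_{P\in\Pi}u(S_P)$. For nonempty $\Pi$, (\ref{eq_state}) shows that the value equals $\phi((S_P)_{P\in\Pi})$. A row $i$ is \emph{attached} to a part $P$ if $u(S_i\cap S_P)\leq u(S_i)+u(S_P)$, that is, if the pair $(S_i,S_P)$ is connected. Every row in $P$ is attached to $P$.

Let $i$ be attached to no part. Using a fixed rule to break ties, choose $Q\subset\Pi$, possibly empty, to minimize
\begin{equation}\label{eq_choice}
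u\Bigl(S_i\cap\bigcap_{P\in Q}S_P\Bigr)-\sum_{P\in Q}u(S_P).
\end{equation}
A \emph{step} merges $i$ and the parts in $Q$ into one part $P^*$. It has the following properties.
\begin{enumerate}[(a)]
\item The result is a state. For a collection consisting of $P^*$ and some $Q'\subset\Pi-Q$, inequality (\ref{eq_state}) follows by comparing $Q$ with $Q\cup Q'$ in (\ref{eq_choice}). The other cases are inherited.
\item The merged family, which consists of $S_i$ and the $S_P$ with $P\in Q$, is connected. Take a partition of it in which $S_i$ is grouped with $Q'\subset Q$. By (\ref{eq_state}), its sum in (\ref{eq_phi}) is at least $u(S_i\cap\bigcap_{P\in Q'}S_P)+\sum_{P\in Q-Q'}u(S_P)$. By the choice of $Q$, this is at least $u(S_{P^*})$.
\item We have $|Q|\neq1$, since comparing $Q=\{P\}$ with the empty set would show that $i$ is attached to $P$. If $Q=\emptyset$, the number of parts grows by one and the value grows by $u(S_i)>k/b$. If $|Q|\geq2$, the number of parts falls, and the value does not fall, by (\ref{eq_state}).
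\end{enumerate}

A \emph{run} is a nonempty sequence of steps that starts at the empty state and takes each step from a state of value less than $k$. By (c), a run has at most $b$ steps with $Q=\emptyset$ and at most $b-1$ other steps. Its states have at most $b$ parts. A run is determined by its sequence of distinct rows, so there are at most $2k^{2b-1}$ runs.

\subsection*{The collection}
By the GM-MDS theorem, there is an $[n,w]$ MDS code $\cC_0$ over some field with linearly independent words $\mathbf g_i\in\cC_0(S_i)$, $i\in[k]$. Fix a run with final state $\Pi$. Let $A$ be the set of all rows attached to some part, and choose such a part $P(i)$ for each $i\in A$.

Since $\mathbf g_i\in\cC_0(S_i\cap S_{P(i)})$, equation (\ref{eq_indep}) writes $\mathbf g_i$ as a sum of words from the spaces $\cC_0(S_{P(i)}-Y)$ with $Y\subset S_{P(i)}-S_i$ and $|Y|\leq1$. Expand the nonzero exterior product of the $\mathbf g_i$, $i\in A$. Some term is nonzero. This gives sets $Y_i\subset S_{P(i)}-S_i$ of size at most one, and linearly independent words in the spaces $\cC_0(S_{P(i)}-Y_i)$. Put
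\[
S'_P=S_P-\bigcup_{i\in A:\,P(i)=P}Y_i\qquad(P\in\Pi).
\]
Grouping the summands by a partition shows that $\dim\sum_c\cC_0(Z_c)\leq\phi(\cZ)$ for every family. Hence
\begin{equation}\label{eq_reference}
\phi((S'_P)_{P\in\Pi})\geq\dim\sum_{P\in\Pi}\cC_0(S'_P)\geq|A|.
\end{equation}

For each run, we put the following connected families in $\mathcal F$:
\begin{enumerate}
\item the merged family of its last step;
\item the pairs $(S_i,S_{P(i)})$, $i\in A$;
\item the families given by Lemma \ref{lem_trim} for $(S_P)_{P\in\Pi}$ and for $(S'_P)_{P\in\Pi}$.
\end{enumerate}
Each has at most $b+1$ sets, and there are at most $(k+3)\cdot2k^{2b-1}\leq8k^{2b}$ of them.

\subsection*{Verifying Rado's condition}
Let $\cC$ be as in the proposition, let $\Omega\subset[k]$ be nonempty, and let $\mathcal U=\sum_{i\in\Omega}\cC(S_i)$. Take steps with rows of $\Omega$ until the value is at least $k$ or every row of $\Omega$ is attached. Let $\Pi$ be the final state. Item 1, applied to each initial segment of this run, shows that $\cC(S_P)\subset\mathcal U$ for all $P\in\Pi$.

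If the value is at least $k$, item 3 gives $\dim\mathcal U\geq k\geq|\Omega|$.

Otherwise $\Omega\subset A$. For $i\in\Omega$, item 2 gives
\[
\mathcal U\supset\cC(S_i\cap S_{P(i)})\supset\cC(S_{P(i)}-Y_i).
\]
For $i\in A-\Omega$, adding $\cC(S_{P(i)}-Y_i)$ to $\mathcal U$ raises the dimension by at most one. Add all of these spaces. Each $S_P$ is a subset of some $S_i$, so it is independent, and by (\ref{eq_indep}) the result contains $\sum_P\cC(S'_P)$. By item 3 and (\ref{eq_reference}), this sum has dimension at least $|A|$. Therefore $\dim\mathcal U\geq|A|-|A-\Omega|=|\Omega|$, which is (\ref{eq_rado}).\hfill$\square$

\section{Proof of Theorem \ref{thm_main}}\label{app_main}
For a permutation $\sigma$, let
\[
M(\sigma)=\{\mathbf f\in V[x]:\mathbf f(\alpha_{\sigma(j)})\in W_j\text{ for all }j\},
\]
and let $U_s(\sigma)\subset V(x)$ be the span over $\F(x)$ of its elements of degree less than $s$. Let $\cB_s$ be the set of permutations with $U_s(\sigma)\neq0$. We will prove that, for every integer $t'$,
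\begin{equation}\label{eq_step}
|\cB_{t'}|\leq N2^{-\nu}\,|\cB_{t'+2\nu}|\qquad\text{if }t'+(4N-2)\nu\leq r.
\end{equation}
The theorem follows by applying this with $t'=t,t+2\nu,\dots,t+2\nu(J-1)$.

We use the following fact twice. If a square polynomial matrix has corank $c$ at $x=\alpha$, then $(x-\alpha)^c$ divides its determinant.

\subsection*{Step 1: The weights of a subspace}
Fix a subspace $U\subset V(x)$ of dimension $\rho\geq1$. Among the bases of the free $\F[x]$-module $U\cap V[x]$, choose one whose sum of degrees $D$ is smallest. Let its vectors be the columns of the $N\times\rho$ matrix $\mathbf B$. Their leading coefficient vectors are linearly independent, because a dependence would let us lower the degree of a column. So some $\rho\times\rho$ minor of $\mathbf B$ has degree exactly $D$.

Also, $\mathbf B(\alpha)$ has rank $\rho$ for every $\alpha\in\F$. Indeed, if $\mathbf B(\alpha)\mathbf v=0$ with $0\neq\mathbf v\in\F^\rho$, then $\mathbf B\mathbf v/(x-\alpha)$ lies in $U\cap V[x]$ but is not a polynomial combination of the columns.

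Let $\mathbf A_j$ be a matrix over $\F$ with kernel $W_j$, and let $\gamma_j$ be the rank of $\mathbf A_j\mathbf B$ over $\F(x)$. For $j,a\in[n]$, define
\begin{equation}
\omega(j,a)=\gamma_j-\rank\mathbf A_j\mathbf B(\alpha_a)\geq0,\qquad E=\sum_{j=1}^n\gamma_j-r\rho.
\end{equation}
Applying (\ref{eq_stable}) to the column space of $\mathbf B(\alpha_a)$ gives $\sum_j\omega(j,a)\leq E$ for each $a$. In particular, $E\geq0$. A nonsingular $\gamma_j\times\gamma_j$ submatrix of $\mathbf A_j\mathbf B$ has a determinant of degree at most $D$, and has corank at least $\omega(j,a)$ at $\alpha_a$. This gives $\sum_a\omega(j,a)\leq D$ for each $j$. Averaging the two bounds,
\begin{equation}\label{eq_total}
\sum_{j=1}^n\sum_{a=1}^n\omega(j,a)\leq\frac{n(D+E)}2.
\end{equation}

\subsection*{Step 2: A permutation that produces $U$ has large weight}
Suppose that $U_s(\sigma)=U$ for some $s\leq r$. Choose a basis of $U$ from the elements of $M(\sigma)$ of degree less than $s$. Its vectors are the columns of $\mathbf B\mathbf Q$ for a nonsingular $\rho\times\rho$ polynomial matrix $\mathbf Q$. The minor of $\mathbf B$ of degree $D$ shows that $D+\deg\det\mathbf Q<r\rho$.

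The product $\mathbf A_j\mathbf B\mathbf Q$ vanishes at $\alpha_{\sigma(j)}$. So the corank of $\mathbf Q$ at that point is at least $\rank\mathbf A_j\mathbf B(\alpha_{\sigma(j)})$. Counting the roots of $\det\mathbf Q$ gives
\begin{equation}\label{eq_loss}
\sum_{j=1}^n\rank\mathbf A_j\mathbf B(\alpha_{\sigma(j)})<r\rho-D,
\end{equation}
or equivalently
\begin{equation}\label{eq_heavy}
\sum_{j=1}^n\omega(j,\sigma(j))>D+E.
\end{equation}

\subsection*{Step 3: Switching}
For a set $\cA$ of permutations, let $\cN(\cA)$ consist of its members and of all permutations obtained from them by exchanging two values. We claim that, for $s\leq r$ and $U\neq0$,
\begin{equation}\label{eq_expand}
|\cN(\cA)|\geq2|\cA|\qquad\text{if }U_s(\sigma)=U\text{ for all }\sigma\in\cA.
\end{equation}
Assume that $\cA$ is nonempty. Give each triple $(\sigma,j,i)\in\cA\times[n]\times[n]$ the weight $\omega(j,\sigma(j))$. By (\ref{eq_heavy}), the total weight exceeds $n(D+E)|\cA|$.

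Let $\sigma'\in\cN(\cA)$ be $\sigma$ with its values at $i$ and $j$ exchanged, so that $\sigma'=\sigma$ if $i=j$. The triple is determined by $(\sigma',j,i)$, and its weight equals $\omega(j,\sigma'(i))$. By (\ref{eq_total}), the total weight is at most $n(D+E)|\cN(\cA)|/2$. The two estimates force $D+E>0$ and prove (\ref{eq_expand}).

\subsection*{Step 4: Recovering $U$ after the switches}
If $\sigma'$ is obtained from $\sigma$ by exchanging the values $a$ and $a'$, then multiplication by $(x-\alpha_a)(x-\alpha_{a'})$ maps $M(\sigma)$ into $M(\sigma')$. Hence, if $\sigma$ and $\sigma'$ differ by at most $\nu$ exchanges,
\begin{equation}\label{eq_shift}
U_s(\sigma)\subset U_{s+2\nu}(\sigma')\subset U_{s+4\nu}(\sigma)\qquad\text{for all }s.
\end{equation}

Let $\sigma\in\cB_{t'}$. The $N+1$ nested spaces $U_{t'+4\nu i}(\sigma)$, $0\leq i\leq N$, have dimensions between $1$ and $N$, so two consecutive ones coincide. Thus $\cB_{t'}$ is covered by the sets
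\[
\cA(s,U)=\{\sigma\in\cB_{t'}:U_s(\sigma)=U_{s+4\nu}(\sigma)=U\},
\]
where $U\neq0$ and $s$ takes the $N$ values $t'+4\nu i$, $0\leq i<N$.

Fix such an $s$. The assumption in (\ref{eq_step}) gives $s+2\nu\leq r$. By (\ref{eq_shift}), every $\sigma'\in\cN^\nu(\cA(s,U))$ lies in $\cB_{t'+2\nu}$ and satisfies $U_{s+2\nu}(\sigma')=U$. So the sets $\cN^\nu(\cA(s,U))$ are disjoint for different $U$, and (\ref{eq_expand}) can be applied $\nu$ times with $s+2\nu$ in place of $s$. Therefore
\[
2^\nu\sum_U|\cA(s,U)|\leq\sum_U|\cN^\nu(\cA(s,U))|\leq|\cB_{t'+2\nu}|.
\]
Summing over the $N$ values of $s$ gives (\ref{eq_step}).\hfill$\square$

\section{Proof of Proposition \ref{prop_hybrid}}\label{app_hybrid}
We use Hoeffding's inequality \cite{hoeffding}: the average of $n'$ variables in $[0,1]$ deviates from its mean by at least $y$ in a given direction with probability at most $e^{-2n'y^2}$. It holds for independent variables and for sampling without replacement.

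Let $\pi$ and $\tau$ be independent uniformly random permutations, so that $\sigma=\pi\circ\tau^{-1}$ is uniform. Independently of these and of each other, let $\xi_1,\dots,\xi_n\in\{0,1\}$ have means
\[
p_a=\max\Bigl\{0,\ \frac rn-\sqrt{\frac\Lambda{n-a+1}}\Bigr\}.
\]
For $0\leq a\leq n$, let $H_a$ be the space of all $\mathbf f\in\cC^\perp\otimes V$ such that
\[
\mathbf f(\pi(i))\in W_{\tau(i)}\ \text{ for }i\leq a,\qquad \mathbf f(\pi(i))=0\ \text{ for }i>a\text{ with }\xi_i=1.
\]
By Lemma \ref{lem_dual}, the probability that we want to bound is at most $\mathbb E\dim H_n$.

We start with $H_0$. It is zero unless the set $X=\{\pi(i):\xi_i=0\}$ supports a nonzero word of $\cC^\perp$, that is, unless $X$ is dependent. We have $\mathbb E|X|\leq w+2\sqrt{\Lambda n}$, so $|X|>t$ with probability at most $e^{-2\Lambda}$. Given its size, $X$ is uniform. Since subsets of independent sets are independent and $\dim H_0\leq Nn$,
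\begin{equation}\label{eq_start}
\mathbb E\dim H_0\leq Nn(\varepsilon+e^{-2\Lambda}).
\end{equation}

Next, let $R_a=\{\tau(a),\dots,\tau(n)\}$. Call $R_a$ \emph{typical} if, for every partition $\cP$ of $I$, the average of $\kappa_j(\cP)$ over $j\in R_a$ is at least $p_a(|\cP|-1)$. For $|\cP|\geq2$, the numbers $\kappa_j(\cP)/(|\cP|-1)$ lie in $[0,1]$. Their average over $[n]$ is at least $r/n$, by (\ref{eq_kappa}) and connectedness. There are at most $(N+1)^{N+1}$ partitions, so $R_a$ fails to be typical with probability at most $(N+1)^{N+1}e^{-2\Lambda}$.

To compare $H_a$ with $H_{a-1}$, condition on $\pi$, on $\tau(1),\dots,\tau(a-1)$, and on $\xi_{a+1},\dots,\xi_n$. This fixes $R_a$, the space $H'$ defined by the conditions with $i\neq a$, and the subspace $U=\{\mathbf f(\pi(a)):\mathbf f\in H'\}$ of $V$. We have
\[
\dim H_{a-1}=\dim H'-\xi_a\dim U,\qquad\dim H_a=\dim H'-\rk_{\tau(a)}(U).
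\]
The index $\tau(a)$ is uniform on $R_a$. If $R_a$ is typical, Lemma \ref{lem_flag} shows that $\rk_{\tau(a)}(U)$ has conditional mean at least $p_a\dim U$. In all cases $\dim H_a-\dim H_{a-1}\leq N$. Therefore
\[
\mathbb E\dim H_a\leq\mathbb E\dim H_{a-1}+N(N+1)^{N+1}e^{-2\Lambda}.
\]
Summing over $a\in[n]$ and adding (\ref{eq_start}) proves the proposition.\hfill$\square$

\end{document}
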